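# Diagonalizable Thue inequalities: bounds independent of the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F=(\alpha x+\beta y)^r-(\gamma x+\delta y)^r$ have integer coefficients. When $h$ is small compared with the discriminant, Akhtari, Saradha and Sharma bounded the number of primitive solutions of $0<|F|\le h$ by $2r+1$. In wider ranges, indexed by an integer $m$, they obtained $rm$. Under weaker hypotheses we replace $2r+1$ by $r+1$ for all $r\ge6$, and by $7$ for all large $r$. In the range we treat, $7$ is best possible. We also replace $rm$ by $O(m)$ with an absolute constant, which is the correct order of magnitude.

## 1. Introduction

Let $r\ge5$ and $F=u^r-v^r\in\mathbb Z[x,y]$, where $u,v$ are complex linear forms with determinant $j\neq0$. Then $uv=\chi Q$, where $\chi$ is a constant and $Q$ is a primitive integral quadratic form, of discriminant $D$ say. Put
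$$K=\mathbb Q(\sqrt D),\qquad w=\#\{\zeta\in K:\zeta^r=1\}\in\{1,2,3,4,6\},\qquad J=(|j|/2)^r .$$
Let $h$ be a positive integer. A *solution* is a coprime pair $\pm(x,y)$ with $0<|F(x,y)|\le h$, and $N_F(h)$ is the number of solutions. The discriminant of $F$ satisfies $|\Delta|=r^r(2^rJ)^{r-1}$, so the quantity $\Delta'$ of [ASS] equals $(J/h^2)^{r-1}$.

### Known results

Building on Siegel [Si], Akhtari, Saradha and Sharma proved two main theorems. In each, the three bounds refer respectively to $D<0$, to $D>0$ with $r$ even, and to $D>0$ with $r$ odd.

* [ASS, Theorem 1.3]. We have $N_F(h)\le 2r+1,\ 5,\ 3$ if $r\ge6$ and
$$J^{r^2-5r-2}\ge r^{13r^2}h^{2(3r-1)(r-2)}.\tag{1}$$
* [ASS, Theorem 1.4]. We have $N_F(h)\le rm,\ 2m,\ m$ if $m\ge3$ and
$$J\ge r^{7r^2/\kappa}\,h^{2+(r^2+r+2)/\kappa},\qquad \kappa=(r-1)^{m-1}-2r-1.\tag{2}$$

For definite $F$ with $D>0$, both theorems give the bound $1$.

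Siegel had obtained $2r,4,2$ under a stronger hypothesis for large $r$. Saradha and Sharma [SS] later obtained $2r,4,2$ for $r\ge7$ under a hypothesis of the type (1). (I quote [SS] from memory; it is not used below.) Dethier [De] treats quartic forms.

Degree-free bounds are known for binomial forms [Mu], and for Galois forms with special large right-hand sides [Mo]. For diagonalizable forms with $D<0$, all previous bounds known to me grow at least linearly in $r$, as do the bounds for general forms [Ak].

### New results

**Theorem 1.** There is an effective absolute constant $C_0$ with the following property. If $0<\varepsilon\le1$, $r\ge C_0\varepsilon^{-44}$ and $J\ge8h^{2+\varepsilon}$, then
$$N_F(h)\le w+1\le7 .$$

Both (1) and the case $m=3$ of (2) imply $J\ge8h^3$. So for $r\ge C_0$ the bounds $2r+1$ and $3r$ become $7$, and they become $2$ if $\gcd(r,6)=1$.

**Theorem 2.** For all $r\ge5$, all $F$ and all $h$,
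$$N_F(h)\ll 1+\Big(\frac{h^2}{J}\Big)^{1/r}+\frac1{\log r}\log\Big(1+\frac{\log h}{r+\log^+(J/h^2)}\Big),$$
with an effective absolute implied constant.

In particular, (2) implies $N_F(h)\ll m$, since it gives $\log(J/h^2)\ge r^{-m}\log h$. Also, by (5) below, the number of solutions of $|F|=1$ is bounded by one absolute constant for all diagonalizable forms of all degrees $r\ge 5$.

**Theorem 3.** If $r\ge6$ and
$$J^{r^2-6r+4}\ge r^{9r^2}h^{4(r-1)(r-2)},\tag{3}$$
then $N_F(h)\le r+1,\ 3,\ 2$ in the three cases above.

Condition (1) implies (3), because $13(r^2-6r+4)>9(r^2-5r-2)$ and $\frac{18}{13}(3r-1)>4(r-1)$.

**Theorem 4 (sharpness).** Fix $r\ge5$.

(a) For every field $K$ of degree at most $2$ and every $0<\varepsilon<1$, there are $F$ with this field and $h$ such that $J\ge8h^{2+\varepsilon}$ and $N_F(h)\ge w+1$. The bounds $3$ and $2$ in Theorem 3 are also attained.

(b) For every $m\ge5$ there are $F,h$ satisfying (2), with $D<0$ and $N_F(h)\ge m-4$.

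I have not computed the constants in Theorems 1 and 2, and the proofs make them very large. For small degrees the numerical improvement is Theorem 3.

### Method

When $D<0$, the ratio $u/v$ can approach any of the $r$-th roots of unity. Earlier work treats these roots one at a time. Here we compare solutions near different roots.

The main tool is Proposition 7. It is a lower bound for $|\alpha\beta^r-1|$, with $\alpha$ close to $1$, in which the heights of $\alpha$ and $\beta$ are added rather than multiplied. The number $\beta$ may lie near any $r$-th root of unity. The proof follows the Gel'fond–Baker method, with Fel'dman's binomial polynomials and an auxiliary function in the style of Waldschmidt. That numbers close to $1$ give better bounds goes back to Shorey. The zero estimate follows the ideas of Wüstholz and Philippon [Ph].

## 2. Preliminaries

Until Section 8, implied constants are absolute and effective. Write $\operatorname{ht}$ for the absolute logarithmic Weil height. Liouville's inequality says that $\log|\gamma|\ge-d\operatorname{ht}\gamma$ for $\gamma\ne0$ of degree at most $d$.

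We use the following consequence of Matveev's theorem ([Ma]; see [BMS, Theorem 9.4]). If $\alpha,\beta\ne0$ lie in a number field of degree $d$ and $\alpha\beta^r\ne1$, then
$$-\log|\alpha\beta^r-1|\ll d^5(1+\operatorname{ht}\alpha)(1+\operatorname{ht}\beta)\log r.\tag{4}$$

**Integrality** (compare [Si] and [ASS, §3]). We have $j^2=\chi^2D$. Put $\rho=r(r-1)\sqrt D$. The Hessian of $F$ is $-\rho^2\chi^rQ^{r-2}$, so $\rho^2\chi^r$ is a nonzero integer by Gauss's lemma. Hence
$$1\le|D|^{(r-2)/2}\le r^42^rJ.\tag{5}$$
A subscript $i$ denotes the value at an integer point $\mathbf x_i$.

(I) *The numbers $\rho u_1^r$ and $\rho v_1^r$ lie in $\mathcal O_K$, are congruent modulo $\sqrt D$, and are conjugate if $K\neq\mathbb Q$.*

Indeed, $u^r$ and $v^r$ are multiples of the $r$-th powers of the two linear factors of $Q$. These powers are linearly independent. So $u^r$ and $-v^r$ have coefficients in $K$, and are conjugate if $K\ne\mathbb Q$. The two numbers have difference $\rho F_1$ and product $\rho^2\chi^rQ_1^r\in\mathbb Z$, so they are integral.

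(II) *The same holds for $u_1v_2/\chi$ and $u_2v_1/\chi$.*

Their sum is $Q(\mathbf x_1+\mathbf x_2)-Q_1-Q_2$, their product is $Q_1Q_2$, and their difference is $\pm\sqrt D\det(\mathbf x_1,\mathbf x_2)$.

**Sizes.** For a solution put
$$Z=\max(|u|,|v|),\qquad W=2Z^2/|j|,\qquad \ell=\log(Z^r/h),\qquad t=u/v .$$
The value $t$ determines the solution, and all values of $t$ lie on one circle or line. Since $u_1v_2-u_2v_1=j\det(\mathbf x_1,\mathbf x_2)$, distinct solutions satisfy
$$1\le|\det(\mathbf x_1,\mathbf x_2)|\le\sqrt{W_1W_2},\qquad |t_1-t_2|\ge2/\sqrt{W_1W_2}.\tag{6}$$
In particular, *all solutions but at most one have $W\ge1$, that is, $Z^r\ge\sqrt J$.*

Suppose $\ell\ge1$. Then one of $t^{\pm r}$ is within $e^{-\ell}$ of $1$, and $t^r\ne1$. Hence
$$0<|t^r-1|\le e^{-\ell/2},\qquad|\log t^r|\le2e^{-\ell},\qquad|\arg t^r|<\pi/6.\tag{7}$$
Here and below logarithms are principal. Write $t=\omega\exp(r^{-1}\log t^r)$, so that $\omega^r=1$. We say that the solution is *attached* to $\omega$. Then
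$$|t-\omega|\le4e^{-\ell}/r\le e^{-\ell}.\tag{8}$$

Put $H=\log h+\log^+J$. By (I), (II) and (5), solutions with $\ell\ge1$ satisfy
$$t^r\in K,\qquad t_1/t_2\in K,\qquad \operatorname{ht}(t^r)\le\log(|\rho|Z^r)\ll\ell+H+\log r.\tag{9}$$

## 3. Proof of Theorem 3

Put $G=r^4\sqrt{|D|}$.

**Lemma 5.** Let $r\geq5$. Each $\omega$ has at most one attached solution with $\ell\ge1$ for which $Y=Z^r$ satisfies
$$Y^{r-2}\ge4G^rh^{2r-2},\qquad JY^{r-4}\ge16G^2h^r.\tag{10}$$

*Proof.* Suppose there are two, with $Z_1\le Z_2$, and put $Y=Z_1^r$. Replacing $v$ by $\omega v$, and interchanging $u$ and $v$ if necessary, we may assume $\omega=1$ and $|u_1|=Z_1$.

Put $\nu=1/r$ and
$$A_n(X,X')=\sum_{k=0}^n\binom{n-\nu}{n-k}\binom{n+\nu}{k}X^{n-k}X'^k .$$
The coefficients are positive, with sum $\binom{2n}n\le4^n$. We use two classical facts ([ASS, Lemma 6.1] and its proof, with $g=0$). First, $r^{2n}A_n$ has integer coefficients. Second,
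$$|A_n(1,1-z)-(1-z)^\nu A_n(1-z,1)|\le|z|^{2n+1}\qquad(|z|\le\tfrac12).\tag{11}$$

Define
$$E_n=u_1v_2A_n(u_1^r,v_1^r)-u_2v_1A_n(v_1^r,u_1^r).$$
Clearly $E_0\ne0$. By (11) and a degree count,
$$A_n(1,1-z)A_{n+1}(1-z,1)-A_{n+1}(1,1-z)A_n(1-z,1)=c_nz^{2n+1}.$$
Setting $z=1$ gives $c_n=\binom{n-\nu}n\binom{n+\nu}n\frac{2\nu}{n+1}\ne0$. Since $z=1-v_1^r/u_1^r\neq0$, the numbers $E_n$ and $E_{n+1}$ cannot both vanish.

By (I) and (II), the number $(r^2\rho)^nE_n/(\chi\sqrt D)$ lies in $\mathcal O_K$ and is fixed by conjugation. So it is a rational integer. Therefore $E_n\ne0$ implies $|E_n|\ge|j|G^{-n}$.

For an upper bound, write
$$E_n=v_2\big(u_1A_n(u_1^r,v_1^r)-v_1A_n(v_1^r,u_1^r)\big)+v_1(v_2-u_2)A_n(v_1^r,u_1^r).$$
We have $|z|\le h/Y\le 1/e$. So (11) and (8) give
$$|E_n|\le Z_1Z_2Y^n(h/Y)^{2n+1}+Z_1hZ_2^{1-r}(4Y)^n.$$
Put $U=2Z_1Z_2h/(|j|Y)$ and $\Theta=Y/(Gh^2)$. Then $E_n\neq0$ implies
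$$2\le U\big(\Theta^{-n}+(4GY)^nY/Z_2^r\big).\tag{12}$$

Taking $n=0$ gives $U\ge1$. The first condition in (10) says that $\Theta^{r-1}\ge4GY$, so $\Theta>1$. Choose $n\ge1$ with $\Theta^{n-1}\le U<\Theta^n$. Applying (12) to $n$ or to $n+1$ gives $Z_2^r<UY(4GY)^{n+1}$. Since $Z_2^r=U^rJY^{r-1}h^{-r}$, this reads
$$U^{r-1}\cdot JY^{r-2}h^{-r}<(4GY)^{n+1}.$$
But (10) gives $U^{r-1}\ge(4GY)^{n-1}$ and $JY^{r-2}h^{-r}\ge(4GY)^2$, a contradiction. ∎

Now assume (3). By (5), $G^{r-2}\le r^{4r-4}2^rJ$. Hence
$$(4G^rh^{2r-2})^{2(r-2)}\le2^{2r^2+4r-8}r^{8r^2-8r}J^{2r}h^{4(r-1)(r-2)}\le r^{9r^2}J^{2r}h^{4(r-1)(r-2)}\le J^{(r-2)^2}.$$
Thus $J^{(r-2)/2}\ge4G^rh^{2r-2}\ge16G^2h^r$. Also $J\ge r^9h^4$. So every solution with $Z^r\ge\sqrt J$ satisfies $\ell\ge1$ and (10). Lemma 5 gives $N_F(h)\le r+1$.

If $D>0$, then $t^r$ and $t_1/t_2$ are real by (9). So the roots $\omega$ that occur have real ratios, and there are at most $\gcd(r,2)$ of them. This proves Theorem 3. ∎

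## 4. A zero estimate

We use Bézout's inequality in $(\mathbb P^1)^n$ [Fu, Chapter 12]. For $n$ polynomials in $n$ variables, each of degree at most $L_i$ in the $i$-th variable, the multiplicities of the isolated common zeros sum to at most $n!\prod L_i$.

For positive integers $r,k$ put
$$\partial_0=rY_0\frac{\partial}{\partial Y_0}+kY_2\frac{\partial}{\partial Y_2},\qquad \partial_1=rY_1\frac{\partial}{\partial Y_1}+Y_2\frac{\partial}{\partial Y_2}.$$
The monomial $Y_0^{l_0}Y_1^{l_1}Y_2^{l_2}$ is an eigenvector of both, with eigenvalues
$$e_0=rl_0+kl_2,\qquad e_1=rl_1+l_2.$$

**Lemma 6.** Let $L_0,L_1,L_2,T_0,T_1$ be positive integers with
$$L_2\le\min\big(L_0,\,L_1,\,r/\gcd(k,r)\big),\qquad T_0>2\max(L_0,L_1L_2),\qquad T_1>2L_1.$$
Let $\Phi\ne0$ be a polynomial with $\deg_{Y_i}\Phi<L_i$. Then at most $6L_0L_1L_2/(T_0T_1)$ points of $(\mathbb C^*)^3$ are common zeros of all $\partial_0^{\tau_0}\partial_1^{\tau_1}\Phi$ with $\tau_i\le3T_i$.

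*Proof.* For $q=1,2,3$, let $\mathcal E_q$ be the span of the derivatives with $\tau_i\le qT_i$. Let $V_q$ be its zero set in $(\mathbb C^*)^3$. Members of $\mathcal E_q$ satisfy the same degree bounds as $\Phi$, and their derivatives of orders $\tau_i\le T_i$ vanish on $V_{q+1}$. In the local coordinates
$$z_0=r^{-1}\log Y_0,\qquad z_1=r^{-1}\log Y_1,\qquad z_2=\log Y_2-kz_0-z_1$$
(with any local branches) we have $\partial_i=\partial/\partial z_i$ for $i=0,1$.

*Step 1: $\dim V_1\le1$.* Suppose an irreducible polynomial $\Pi$, not a monomial, divides every member of $\mathcal E_1$. Let $\mu$ be its multiplicity in $\Phi$. If $\Pi\nmid\partial_i\Pi$, then $\Pi\nmid\partial_i^\mu\Phi$, and so $\mu>T_i$.

If $\Pi$ involves $Y_1$ or $Y_2$, it has two monomials with different $(l_1,l_2)$. These have different $e_1$, because $L_2\le r$. So $\partial_1\Pi$ is not a constant multiple of $\Pi$, and by degrees it is not a multiple at all. Hence $T_1<\mu<L_1$, which is false. If $\Pi$ involves only $Y_0$, we get $T_0<\mu<L_0$ in the same way.

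So two generic members $\Phi_1,\Phi_2$ of $\mathcal E_1$ have a common zero set of dimension at most $1$ in the torus.

*Step 2: $V_2$ is finite.* Suppose $\Gamma\subset V_2$ is an irreducible curve. Let $d_i$ be the degree of the function $Y_i$ on $\Gamma$, with $d_i=0$ if it is constant.

If $d_i>0$, a generic plane $Y_i=c$ meets $\Gamma$ transversally in $d_i$ general points. These are isolated zeros of $(\Phi_1,\Phi_2)$ in that plane. If each has multiplicity at least $\mu$, then
$$\mu d_i\le2L_0L_1L_2/L_i.\tag{13}$$
We work near a general point of $\Gamma$ and distinguish three cases.

(a) *$z_2$ is not constant on $\Gamma$.* Then $\Gamma$ has equations $z_0=\varphi_0(z_2)$, $z_1=\varphi_1(z_2)$. By Taylor's formula, $\Phi_1$ and $\Phi_2$ lie in the ideal $\big((z_0-\varphi_0)^{T_0},(z_1-\varphi_1)^{T_1}\big)$. So we may take $\mu=T_0T_1>4L_0L_1$. This contradicts (13) for any $i$ with $d_i>0$.

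(b) *$z_2$ is constant and $z_1$ is not.* Then $\Gamma$ has equations $z_0=\varphi(z_1)$, $z_2=c_2$. Now $\Phi_1,\Phi_2\in\big((z_0-\varphi)^{T_0},z_2-c_2\big)$, so we may take $\mu=T_0$. If $d_0>0$, then (13) gives $T_0\le2L_1L_2$, which is false. If $d_0=0$, then $Y_1$ is a constant multiple of $Y_2^r$ on $\Gamma$, so $d_1\ge r\ge L_2$. Then (13) gives $T_0\le2L_0$, also false.

(c) *$z_1$ and $z_2$ are constant.* Then $\Phi_1,\Phi_2\in\big((z_1-c_1)^{T_1},z_2-c_2\big)$, so we may take $\mu=T_1$. On $\Gamma$, the nonconstant function $Y_0^k$ is a constant multiple of $Y_2^r$. Hence $kd_0=rd_2$ and $d_0\ge r/\gcd(k,r)\ge L_2$. Then (13) gives $T_1\le2L_1$, which is false.

*Step 3.* Since $V_2$ is finite, three generic members of $\mathcal E_2$ have finitely many common zeros in the torus. At a point $z=(c_0,c_1,c_2)$ of $V_3$ they lie in the ideal $\big((z_0-c_0)^{T_0},(z_1-c_1)^{T_1},z_2-c_2\big)$. So that point has multiplicity at least $T_0T_1$. Bézout's inequality gives $|V_3|\,T_0T_1\le6L_0L_1L_2$. ∎

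## 5. A lower bound that is additive in the heights

**Proposition 7.** Let $r\ge5$, $P\ge\log r$ and $a,b\ge1$. Let $\alpha,\beta\ne0$ lie in a subfield of $\mathbb C$ of degree at most $2$, with
$$\operatorname{ht}\alpha\le a,\qquad\operatorname{ht}\beta\le b,\qquad0<|\alpha-1|\le e^{-a/P},\qquad\alpha\beta^r\ne1.$$
Then $-\log|\alpha\beta^r-1|\ll P^{41}(a+b)$.

*Proof.* Increasing $a$ and $P$ by bounded factors, we may assume that both are integers and that $P$ exceeds a large absolute constant. Put $m=P^{17}$. If $a\le m$, the result follows from (4). If $r\le m^2$, it follows from Liouville's inequality.

So assume $a>m$ and $r>m^2$. Put $n=m\lceil mb/a\rceil$ and
$$L_0=an,\quad L_1=n,\quad L_2=m,\quad S=P^6,$$
$$U=M_0=P^7an,\quad M_1=P^8n,\quad T_0=P^5an,\quad T_1=P^7n.$$
Then $m^2b\le an\le m^2(a+b)$, so $U\le P^{41}(a+b)$. We suppose that $|\alpha\beta^r-1|\le e^{-U}$ and derive a contradiction.

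*Step 1: normalization.* Put $\gamma=\exp(r^{-1}\log\alpha)$ and $\delta=\exp(r^{-1}\log(\alpha\beta^r))$. Then $\zeta=\delta/(\beta\gamma)$ is an $r$-th root of unity. Let $r'$ be its order.

If $r'\ge m$, put $\zeta_0=e^{2\pi i/r}$ and write $\zeta=\zeta_0^k$ with $0<k<r$.

If $r'<m$, replace $(r,\beta)$ by $(r/r',\beta^{r'})$. This leaves $\alpha\beta^r$ unchanged, replaces $\zeta$ by $1$, and keeps $r>m$. Put $\zeta_0=1$ and $k=1$.

In both cases
$$\beta^{-1}=\zeta_0^k\gamma\delta^{-1},\qquad r/\gcd(k,r)\ge m,\qquad\operatorname{ht}\beta\le mb,\qquad\log r\le P.$$

*Step 2: an auxiliary polynomial.* Let $l$ range over the integer triples with $0\le l_i<L_i$, and define $e_0,e_1$ as in Section 4. Since $0\le e_i\le2rL_i$,
$$\binom{e_i}{\tau}\le r^\tau(1+1/r)^{e_i}\le\exp(P\tau+2L_i).\tag{14}$$
Consider the linear equations
$$\sum_lp_l\binom{e_0}{\nu_0}\binom{e_1}{\nu_1}=0\qquad(0\le\nu_i<M_i).$$
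There are $M_0M_1$ equations in $P^2M_0M_1\le U^3$ unknowns. By (14), the coefficients are integers of size $\exp O(PU)$. Siegel's lemma, with exponent $1/(P^2-1)$, gives a nonzero integer solution with $\sum|p_l|\le\exp O(U/P)$. For this solution,
$$\sum_lp_l\,f(e_0,e_1)=0\quad\text{for all polynomials $f$ with }\deg_{e_i}f<M_i.\tag{15}$$

*Step 3: small values.* For $0\le s<S$ and $0\le\tau_i\le3T_i$, put
$$\phi=\sum_lp_l\binom{e_0}{\tau_0}\binom{e_1}{\tau_1}\alpha^{sl_1}\beta^{-sl_2}.$$
We have $T_1\le T_0=U/P^2$. So by (14), the absolute values of the integer coefficients in this sum add up to at most $\exp O(U/P)$.

Put $c_0=s\log\zeta_0$ and $c_1=(s/r)\log\alpha$. Then
$$\alpha^{sl_1}\beta^{-sl_2}=\exp(e_0c_0)\exp(e_1c_1)\,\delta^{-sl_2},$$
where
$$|e_0c_0|\le4\pi U/P,\qquad|e_1c_1|\le4(U/P)e^{-a/P},\qquad|\delta^{-sl_2}-1|\ll Ue^{-U}.$$

Replace $\delta$ by $1$, and replace each $\exp(e_ic_i)$ by the sum of its Taylor terms of degree less than $M_i/2$. Since $3T_i\le M_i/2$, the resulting sum over $l$ vanishes by (15).

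To bound the two tails, use
$$\sum_{\nu\ge M/2}\frac{x^\nu}{\nu!}\le E^{-M/2}e^{Ex}\qquad(x\ge0,\ E\ge1).$$
Take $E=e$ for $i=0$, and $E=e^{a/P}$ for $i=1$. Since $M_0=M_1a/P=U$, each tail is at most $\exp(-U/2+O(U/P))$. Therefore
$$|\phi|\le\exp(-U/2+O(U/P)).$$

*Step 4: conclusion.* On the other hand,
$$\operatorname{ht}\phi\le O(U/P)+SL_1a+Sm^2b\ll U/P.$$
As $P$ is large, Liouville's inequality forces $\phi=0$.

So the polynomial $\Phi=\sum p_lY_0^{l_0}Y_1^{l_1}Y_2^{l_2}$ satisfies $\partial_0^{\tau_0}\partial_1^{\tau_1}\Phi=0$, for all $\tau_i\le3T_i$, at the points $(1,\alpha^s,\beta^{-s})$. These $S$ points are distinct, since no root of unity of degree at most $2$ satisfies $0<|\alpha-1|<1$.

The hypotheses of Lemma 6 hold; in particular $T_0>2L_1L_2$ because $a>m$. The lemma gives
$$P^6=S\le6L_0L_1L_2/(T_0T_1)=6P^5,$$
a contradiction. ∎

## 6. Proof of Theorem 1

**Lemma 8.** There is an absolute constant $C_0$ such that, for $0<\varepsilon\le1$ and $r\ge C_0\varepsilon^{-44}$, at most $w$ solutions satisfy $\ell\ge\max(1,\varepsilon H/9)$.

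*Proof.* Take two such solutions, with $\ell_1\le\ell_2$. Put $\beta=t_2/t_1\in K$ and $b=\max(1,\operatorname{ht}\beta)$. Since $t$ determines the solution, it suffices to show that $\beta^r=1$. Suppose not.

Let $P=C(\varepsilon^{-1}+\log r)$ and $a_i=P\ell_i/2$, with $C$ a large absolute constant. By (7) and (9),
$$\operatorname{ht}(t_i^r)\le a_i,\qquad0<|t_i^r-1|\le e^{-a_i/P}.$$
Also $|\beta^r-1|\ll e^{-\ell_1}$ by (7). So (4) gives $\ell_1\ll b\log r$, and hence $a_1\ll P^2b$.

Apply Proposition 7 with $\alpha=t_1^r$, so that $\alpha\beta^r=t_2^r$. It gives $\ell_2\ll P^{41}(a_1+b)\ll P^{43}b$. Therefore
$$\operatorname{ht}\beta\le\frac{a_1+a_2}r\ll\frac{P^{44}}r\max(1,\operatorname{ht}\beta).$$

By taking $C_0$ large, we make $P^{44}/r$, and hence $\operatorname{ht}\beta$, smaller than any prescribed absolute constant. A nonzero number of degree at most $2$ and sufficiently small height is a root of unity. So $\beta^r$ is a root of unity of degree at most $2$. By (7), $|\arg\beta^r|<\pi/3$. This forces $\beta^r=1$, a contradiction. ∎

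Now let $J\ge8h^{2+\varepsilon}$. All solutions but at most one satisfy
$$\ell\ge\tfrac12\log(J/h^2)\ge\max\big(1,\tfrac\varepsilon6\log J\big)\ge\max(1,\varepsilon H/9),$$
because $H\le\frac32\log J$. Lemma 8 gives $N_F(h)\le w+1$. ∎

## 7. Proof of Theorem 2

When $J$ is close to $h^2$ or smaller, the height of $t_1/t_2$ can be too large for the argument of Section 6. In this range we replace $t_1/t_2$ by a nearby algebraic number whose height is bounded independently of $D$.

The first lemma uses a Galois argument of Beukers and Smyth [BS]. For related results see [DVZ].

**Lemma 9.** A Möbius transformation $M$ with algebraic coefficients and $M(\infty)=1$ maps at most six points of $\mathbb P^1(\mathbb Q)$ to roots of unity.

*Proof.* Take finitely many such images, including $1$, and let $n$ be the order of the group they generate. For $c$ coprime to $n$, choose a Galois automorphism $\varphi$ acting on this group by $z\mapsto z^c$. The Möbius transformation $M'=M^\varphi\circ M^{-1}$ satisfies $M'(z)=z^c$ at each image.

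If $n$ is odd, take $c=2$. If $n\equiv2\pmod 4$, take $c=2+n/2$. In both cases each image solves one of the equations $M'(z)=\pm z^2$, and each equation has at most three solutions.

If $4\mid n$, take $c=1+n/2$. Each image solves $M'(z)=\pm z$. Both signs occur, since the images include $1$ and generate the group. So neither equation is an identity, and there are at most four images. ∎

**Lemma 10.** Let $X\ge r$ and $s=3Xr^{-3/4}$. The number of solutions with $\ell\ge X$ and $1\le W\le e^s$ is $O(1)$.

*Proof.* Since $s<X$, (6) and (8) show that these solutions are attached to distinct roots of unity. So there are at most $r$ of them, and we may assume that $r$ is large. Suppose there are $203$ of them, $\mathbf x_0,\dots,\mathbf x_{202}$, attached to $\omega_0,\dots,\omega_{202}$.

*Step 1: coordinates.* For $1\le i\le202$ put
$$p_i=\frac{\det(\mathbf x_i,\mathbf x_1)}{\det(\mathbf x_i,\mathbf x_0)},\qquad\sigma=\frac{u_1}{u_0},\qquad\tau=\frac{v_1}{v_0}.$$
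The $p_i$ are distinct rationals, of height at most $s$ by (6). We have
$$p_i-\sigma=\frac{\det(\mathbf x_0,\mathbf x_1)\,u_i}{\det(\mathbf x_i,\mathbf x_0)\,u_0},$$
and the same identity holds with $\tau,v$ in place of $\sigma,u$. Hence
$$\frac{p_i-\sigma}{p_i-\tau}=\frac{t_i}{t_0}=\frac{\omega_i}{\omega_0}+O(e^{-X}).\tag{16}$$
Moreover $|\sigma-\tau|=|j\det(\mathbf x_0,\mathbf x_1)/(u_0v_0)|$ and $|u_i|\asymp|v_i|\asymp Z_i$. So each of $\sigma$, $\tau$, $\sigma-\tau$, $p_i-\sigma$, $p_i-\tau$ has absolute value between $e^{-O(s)}$ and $e^{O(s)}$.

*Step 2: short relations.* The vectors $(a_i)\in\mathbb Z^{202}$ with $\prod(\omega_i/\omega_0)^{a_i}=1$ form a lattice of index at most $r$. Its successive minima in the maximum norm are at least $1$, and their product is at most $r$ by Minkowski's second theorem. So at most $99$ of them exceed $r^{1/100}$. Choose $103$ independent lattice vectors of norm at most $r^{1/100}$, and put $d=202\,r^{1/100}$.

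To the $n$-th vector attach the rational function $f_n(T)=\prod(T-p_i)^{a_i}$. Up to a constant factor, $f_n=A_n/B_n$ with coprime $A_n,B_n\in\mathbb Z[T]$ of degree at most $d$ and with coefficients at most $e^{O(ds)}$. Define
$$G_n(S,T)=\frac{A_n(S)B_n(T)-A_n(T)B_n(S)}{S-T}.$$
This is a nonzero symmetric integer polynomial. By (16), $|G_n(\sigma,\tau)|\le e^{-X+O(ds)}$.

*Step 3: the $G_n$ have no nonconstant common factor.* Suppose they all vanish on an irreducible curve. This curve is not the diagonal, since $f_n'\ne0$. It is not horizontal or vertical, since $f_n$ is nonconstant and $A_n,B_n$ are coprime.

So $S$ and $T$ are distinct nonconstant functions on the curve, with $f_n(S)=f_n(T)$ for all $n$. Hence the $f_n$ generate a proper subfield of $\mathbb C(T)$. By Lüroth's theorem it equals $\mathbb C(g)$, with $\deg g\ge2$.

The divisor of each $f_n$ is then a combination of fibres of $g$ contained in $\{\infty,p_1,\dots,p_{202}\}$. By the Riemann–Hurwitz formula, at most two fibres consist of a single point. So at most $102$ fibres lie in this set. This contradicts the independence of the $103$ divisors.

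*Step 4: elimination.* By Step 3 there is a positive integer $c\ll d$ such that $G_*=\sum_{n\ge2}c^nG_n$ is coprime to $G_1$. Indeed, each of the at most $2d$ irreducible factors of $G_1$ excludes at most $103$ values of $c$.

Both $G_1$ and $G_*$ are nonzero symmetric integer polynomials with absolute value less than $1$ at $(\sigma,\tau)$. So both involve $T$. Their resultant $R(S)$ with respect to $T$ is a nonzero integer polynomial of degree at most $2d^2$, with coefficients at most $e^{O(d^2s)}$.

The Sylvester determinant also writes $R$ as a combination of $G_1$ and $G_*$, with polynomial cofactors of degree $O(d^2)$ and coefficients at most $e^{O(d^2s)}$. Evaluating at $(\sigma,\tau)$ and at $(\tau,\sigma)$ gives
$$|R(\sigma)|,\ |R(\tau)|\le e^{-X+O(d^2s)}\le e^{-X/2}.$$
So $R$ has roots $\sigma^*$ and $\tau^*$ within $e^{-X/(4d^2)}$ of $\sigma$ and $\tau$ respectively. Their heights are $O(d^2s)$.

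Both $s$ and $\log r$ are $o(X/d^2)$ as $r\to\infty$. So, by Step 1, $M(T)=(T-\sigma^*)/(T-\tau^*)$ is a Möbius transformation, and the numbers $\beta_i=M(p_i)$ satisfy
$$|\beta_i^r-1|\le e^{-X/(8d^2)},\qquad\deg\beta_i\le4d^4,\qquad\operatorname{ht}\beta_i\ll d^2s.$$

If $\beta_i^r\ne1$, then (4) gives $X\ll d^{24}s\log r$. This says $r^{3/4}\ll r^{0.24}\log r$, which is false for large $r$. So all the $\beta_i$ are roots of unity, contradicting Lemma 9. ∎

*Proof of Theorem 2.* Put $A=(h^2/J)^{1/r}$, so that $W=Ae^{2\ell/r}$. Let
$$X_0=\max\big(r,\ \tfrac12\log(J/h^2),\ r^{3/4}\log A\big).$$

**Solutions with $\ell<X_0$.** We show that there are $O(1+A)$ of these. By (6), solutions with $W\le B$ have distinct images in $\mathbb P^1(\mathbb F_p)$ for any prime $p>B$. So there are $O(1+B)$ of them. In particular, $O(1+A)$ solutions have $\ell<r$. At most one has $\ell<\frac12\log(J/h^2)$, since this means $W<1$.

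It remains to treat the case $X_0=r^{3/4}\log A>r$, in which $r<(\log A)^4$. For an integer $n$ with $1\le n\le\log A$, consider the solutions with $nr\le\ell<(n+1)r$. The values $t$ lie on a circle or line. So (6) and (8) show that $O(1+Ae^{(2-r)n}/r)$ of these solutions are attached to each root of unity. Summing over the roots and over $n$ gives $O(r\log A+A)=O(A)$.

**Solutions with $\ell\ge C(1+H)$,** where $C$ is a large absolute constant. If $r\ge C_0$, there are at most $6$, by Lemma 8 with $\varepsilon=1$. If $r<C_0$, then (5) shows that they satisfy (10), so there are at most $r<C_0$ by Lemma 5.

**The remaining solutions.** Let $X\ge X_0$. A solution with $X\le\ell\le r^{1/4}X$ satisfies
$$0\le\log W=\log A+2\ell/r\le3Xr^{-3/4}.$$
By Lemma 10, each such interval contains $O(1)$ solutions. Since $H\le3\log h+\log^+(J/h^2)$, we have
$$\frac{C(1+H)}{X_0}\ll1+\frac{\log h}{r+\log^+(J/h^2)}.$$
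Covering $[X_0,C(1+H)]$ by intervals of ratio $r^{1/4}$ gives the stated bound. ∎

## 8. Proof of Theorem 4

In this section implied constants may depend on all the fixed data.

**(a)** For $K=\mathbb Q$, take $F=x^r-(M^r-1)y^r$ and $h=1$, with $M$ a large integer. Then $(1,0)$ and $(M,1)$ are solutions, and so is $(-M,1)$ if $r$ is even. Since $J\to\infty$ with $M$, this also shows that the bounds $3$ and $2$ in Theorem 3 are attained.

Now let $K$ be quadratic, of discriminant $d$. By Hilbert's Theorem 90, exactly $w$ primitive vectors $\pm z_i$ of the lattice $\mathcal O_K$ satisfy $z_i^r\in\mathbb Z$. Choose a basis $\theta_1,\theta_2$ of $\mathcal O_K$ with $\theta_1^r\notin\mathbb Z$. Write $z_i=x_i\theta_1+y_i\theta_2$, so that $y_i\ne0$. For a large prime $p$, put
$$F(x,y)=\operatorname{Tr}_{K/\mathbb Q}\big((1+p^r\sqrt d)(x\theta_1+py\theta_2)^r\big).$$
The points $(px_i,y_i)$ are primitive, and $F(px_i,y_i)=2p^rz_i^r$. Also $|F(1,0)|\asymp p^r$, because $\operatorname{Tr}(\sqrt d\,\theta_1^r)\ne0$. So there are $w+1$ solutions with $h\asymp p^r$, while $J\asymp p^{3r}\asymp h^3$. For $K=\mathbb Q(\sqrt{-3})$ and $6\mid r$, this gives seven solutions.

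**(b)** We use a continued fraction construction in the spirit of Mueller and Schmidt [MS]. Let $k=m-4$, and let the integer $M$ tend to infinity. Define Gaussian integers by
$$z_0=i,\qquad z_1=1,\qquad z_{n+1}=M^{(r-1)^{n-1}}z_n+z_{n-1}.$$
Consecutive terms form a basis of $\mathbb Z[i]$. We have $|z_n|\sim M^{g_n}$, where $g_1=0$ and $g_{n+1}=(r-1)g_n+1$.

For $n\geq1$, the angle between $z_n$ and $z_{n+1}$ is asymptotic to $|z_nz_{n+1}|^{-1}\sim M^{-rg_n-1}$. Later angles are of smaller order. So for $1\le n\le k$, the angle between $z_n$ and $z=z_{k+1}$ has the same asymptotic size.

Put $F(x,y)=\operatorname{Im}\big((x+iy)^r\bar z^{\,r}\big)$. Then $D=-4$, $J=|z|^{2r}/4$, and
$$|F(z_n)|\sim r|z|^r/M\qquad(1\le n\le k).$$
With $h=\lceil2r|z|^r/M\rceil$ there are at least $k$ solutions, and $J/h^2\asymp M^2$.

Let $\varepsilon=(r-1)^{-k}$. Since $g_{k+1}<(r-1)^k/(r-2)$, we have $h^\varepsilon\ll M^{r/(r-2)}=o(M^2)$. Hence $J/h^{2+\varepsilon}\to\infty$. Finally, $(r^2+r+2)/\kappa\le(r-1)^{4-m}=\varepsilon$, so (2) holds for large $M$. ∎
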